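\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\pat}{\mathfrak{P}}
\newcommand{\Sb}{\bar{S}}
\newcommand{\cM}{\mathsf{M}}
\newcommand{\cE}{\mathsf{E}}
\newcommand{\cN}{\mathsf{N}}
\newcommand{\zx}{\textsc{zx}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Odd}{Odd}

\title{A sharp gap theorem for determinism in\\ measurement-based quantum computing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
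\maketitle

\begin{abstract}
The general characterisations of determinism in the one-way model assume that it holds exactly, with equiprobable outcomes, and after every measurement. We remove all three assumptions. For any pattern of planar and Pauli measurements, either the pattern is deterministic for all values of its angles, or the purity of its Choi state, averaged over the angles, is at most $15/16$. With equally many inputs and outputs the bound is $7/8$. Both constants are attained, and the two cases can be distinguished in cubic time. We deduce a flow condition which is necessary and sufficient for uniform determinism alone, and show that pushing conditional Paulis through a \zx-diagram is a complete method of proving it for $XY$-plane patterns.
\end{abstract}

A program for the one-way quantum computer makes many measurements with random outcomes, and uses those outcomes to choose Pauli corrections. The corrections are meant to make the result independent of the outcomes. Duncan \cite{Duncan} showed how to verify this in the \zx-calculus: if the entanglement graph has a \emph{flow}, and the corrections are the ones prescribed by the flow, then the diagram of the program rewrites to a circuit in which no outcome appears.

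This condition is sufficient but not necessary. Its successors, generalised flow, Pauli flow and shadow Pauli flow, do have converses, but these concern \emph{robust} determinism. A robustly deterministic program must work for all measurement angles (it is \emph{uniform}), all its branches must be equally likely (it is \emph{strong}), and the same must hold for each of its initial segments (it is \emph{stepwise}). Someone who receives only the output of the program can observe neither of the last two properties, and may well tolerate a small error. How many more programs are available to such a user?

We show that tolerating a small error gives none, and we determine exactly what is gained by dropping strong and stepwise determinism. We measure the quality of a program by the purity of its Choi state, which is $1$ precisely when it is deterministic, and average this over the angles. Our main result, Theorem~\ref{thm:main}, says that
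\[
\text{mean purity} > \tfrac{15}{16}
\quad\Longrightarrow\quad
\text{exact determinism for all angles},
\]
whatever the number of qubits, and that both properties are equivalent to one inclusion between binary vector spaces. The constant is optimal. In particular, consider a connected graph with at least one output and only planar measurements. If it has no generalised flow, then no measurement order and no choice of corrections achieves mean purity above $15/16$.

The proof works backwards from the last measurement. Since we have no stepwise hypothesis, the state before that measurement may be mixed, and so we work with mixed states throughout. After restricting to random Clifford angles, we show that a Pauli operator stabilises this state either always or with probability at most one half. This forces the last measurement either to act isometrically or to be equivalent to discarding its qubit. In both cases it can be removed \emph{without changing the probability of failure}, which is why the constant does not deteriorate with the size of the program.

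\paragraph{Background and related work}

The one-way model is due to Raussendorf and Briegel \cite{RB}, and its formal syntax to Danos, Kashefi and Panangaden \cite{DKP}. Flow was introduced by Danos and Kashefi \cite{DK}. Browne, Kashefi, Mhalla and Perdrix \cite{BKMP} defined generalised flow (gflow) and Pauli flow, and showed that gflow characterises robust determinism for planar measurements. The strongest converse we know is that of Mhalla, Perdrix and Sanselme \cite{MPS}. They repair the proof in \cite{BKMP}, and show that a geometry supports a robustly deterministic pattern if and only if it has Pauli flow, and that a given pattern is robustly deterministic if and only if it is consistent with a shadow Pauli flow. Mhalla, Murao, Perdrix, Someya and Turner \cite{MMPST} removed the stepwise hypothesis for $XY$ measurements with equally many inputs and outputs, while keeping the strong one. Their proof goes through equiprobability of the branches, which they show does not imply gflow in general. All of these results concern exact determinism.

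The use of the \zx-calculus \cite{CD} to verify patterns originates with Duncan and Perdrix \cite{DP,Duncan}. Circuit extraction has since been extended to gflow in three planes \cite{Backens}, to Pauli flow \cite{Simmons}, and to the \zx-flow of Kissinger and van de Wetering \cite{KW}. The flow condition below resembles \zx-flow in ordering only the non-Pauli measurements; our contribution is its necessity.

We borrow several techniques. Treating an unwanted outcome as a Pauli error comes from \cite{DK,BKMP}, induction on the last measurement is used in \cite{BKMP,MPS}, and moving Pauli measurements to the front is standard \cite{RBB,MPS}. Detectors are familiar from fault tolerance; see \cite{KW}. Replacing random angles by random Clifford angles is a known device for variational circuits \cite{Heyraud}.

\paragraph{Outline of the paper}

Section~\ref{sec:stab} collects facts about stabiliser states, and Section~\ref{sec:mc} defines patterns and their purity. Section~\ref{sec:core} formulates the linear-algebraic criterion, and Section~\ref{sec:random} contains the probabilistic argument. Section~\ref{sec:flow} proves the main theorem and its sharpness, and derives the consequences for flow and rewriting.

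\paragraph{Notation}

For a set $W$ of qubits, $\PP_W$ is the Pauli group on $W$ modulo phases, a vector space over $\mathbb{F}_2$. We write its elements multiplicatively, choosing Hermitian representatives when necessary. For subspaces, $U+U'$ is their span and $U^\perp$ is the space of Paulis commuting with $U$. If $C\subseteq W$ we regard $\PP_C$ as a subspace of $\PP_W$, write $P|_C$ for the part of $P$ on $C$, and write $\omega_C$ for the reduced state of $\omega$. In a graph, $\Odd(D)$ is the set of vertices with an odd number of neighbours in $D$, and $g_D=X_DZ_{\Odd(D)}$.

\section{Stabiliser states}
\label{sec:stab}

A \emph{stabiliser state} $\omega$ on $W$ is the normalised projector onto a joint eigenspace of commuting Paulis; it need not be pure. Its \emph{group} is
\[
T(\omega)=\{P\in\PP_W : \tr(P\omega)\neq0\}.
\]
Note that this forgets all signs. We use the following standard facts \cite{Gottesman}.

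\begin{itemize}
\item[(S1)] $T=T(\omega)$ is a subspace with $T\subseteq T^\perp$, and $P\in T$ if and only if $P\omega=\pm\omega$. We have $\tr\omega^2=2^{\dim T-|W|}$. Thus $\omega$ is pure if and only if $T=T^\perp$, and otherwise $\tr\omega^2\le\frac12$.
\item[(S2)] $\omega_C$ is a stabiliser state with group $T\cap\PP_C$. If we measure a Pauli on one qubit, apply a Pauli to the others according to the outcome, and discard the qubit and the outcome, we again obtain a stabiliser state. (This operation is a Clifford unitary followed by a partial trace.)
\item[(S3)] Let $\omega$ be pure. Then $\omega_C$ is pure if and only if $T$ is closed under $P\mapsto P|_C$. Further, $\omega_C$ is maximally mixed if and only if $T\cap\PP_C=0$, if and only if the restriction map $T\to\PP_C$ is onto.
\end{itemize}

\section{The measurement calculus}
\label{sec:mc}

\subsection{Patterns}

\begin{definition}
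A \emph{geometry} $\Gamma=(G,I,O,\lambda)$ consists of a simple graph $G$ with vertex set $V$, possibly overlapping sets $I,O\subseteq V$ of inputs and outputs, and a label $\lambda(v)\in\{X,Y,Z,XY,XZ,YZ\}$ for each $v\notin O$. We write $\Pi$ for the set of qubits with a one-letter (\emph{Pauli}) label, and $M$ for those with a two-letter (\emph{planar}) label.
\end{definition}

At $w\in\Pi$ we measure the Pauli $\Lambda_w$ named by the label. At $v\in M$, with label $PP'$, we measure $\Theta_v=\cos\alpha_v\,P+\sin\alpha_v\,P'$. The tuple $\alpha\in[0,2\pi)^M$ is a \emph{setting}, and it is a \emph{Clifford setting} if all its entries are multiples of $\pi/2$.

For each measured qubit $v$ fix a Pauli $F_v$ on $v$ which anticommutes with every letter of $\lambda(v)$; it exchanges the two outcomes. When the graph structure is not needed we may change basis by a Clifford on each $v\in M$, so that $(P,P',F_v)$ becomes $(X,Y,Z)$. We call these \emph{standard coordinates}.

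\begin{definition}\label{def:pattern}
A \emph{pattern} on $\Gamma$ is an ordering $v_1<\dots<v_k$ of $V\setminus O$ together with a Pauli $K_v$ for each measured $v$, acting only on outputs and on qubits later than $v$. Its command sequence, read from right to left, is
\[
\pat=K_{v_k}^{s_{v_k}}\cM_{v_k}\cdots K_{v_1}^{s_{v_1}}\cM_{v_1}\,\cE_G\,\cN_{V\setminus I}.
\]
Here $\cN$ prepares qubits in $\ket+$, $\cE_G$ applies a controlled-$Z$ along each edge, and $\cM_v$ measures $v$ destructively with outcome $s_v\in\{0,1\}$.
\end{definition}

Every pattern of the measurement calculus can be brought to this form \cite{DKP,MPS}, apart from unconditional Pauli commands. These only multiply the resource state by a fixed Pauli, which leaves its group unchanged, so we omit them.

\begin{definition}[\cite{BKMP}, as reformulated in \cite{MPS}]
A \emph{Pauli flow} on $\Gamma$ is an ordering of $V\setminus O$ and a set $D(v)\subseteq V\setminus I$ for each measured $v$, such that $g_{D(v)}$ anticommutes at $v$ with each letter of $\lambda(v)$, and commutes at each earlier $u$ with each letter of $\lambda(u)$. When $\Pi=\emptyset$ it is called a \emph{gflow}.
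\end{definition}

Given a Pauli flow, let $K_v$ be the restriction of $g_{D(v)}$ to the outputs and the later qubits. The resulting pattern is robustly deterministic \cite{BKMP,MPS}.

\subsection{Determinism and purity}

Each string $s$ of outcomes determines a linear map $A_s(\alpha)$ from inputs to outputs, called a \emph{branch map}.

\begin{definition}
A pattern is \emph{deterministic} at $\alpha$ if all the $A_s(\alpha)$ are scalar multiples, possibly zero, of a single linear map. It is \emph{strongly deterministic} at $\alpha$ if they are all equal up to phase. It is \emph{uniformly deterministic} if it is deterministic at every setting.
\end{definition}

Since $\sum_sA_s^\dag A_s=1$, determinism at $\alpha$ just says that the channel realised by the pattern is an isometry.

Let $R$ be a set of reference qubits, maximally entangled with the inputs, and let $B=R\cup O$. After $\cE_G\cN_{V\setminus I}$ we have a pure stabiliser state $\ket\Psi$ on $R\cup V$, whose group we call $S$. Up to Hadamards on $R$, it is the graph state of $G$ with a pendant vertex attached to each input. Hence the elements of $S$ which are trivial on $R$ are exactly the $g_D$ with $D\subseteq V\setminus I$.

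\begin{definition}
The \emph{frame} of a pattern is the subspace $Q\subseteq\PP_V$ spanned by the operators $q_v=F_vK_v$, for $v\notin O$.
\end{definition}

The $q_v$ are independent, because $v$ is the earliest qubit on which $q_v$ acts. Let $\bra e$ and $\bra\alpha$ be the products of the outcome-$0$ effects on $\Pi$ and on $M$ respectively. For $q\in Q$ define, up to phase, the vector
\[
\ket{\varphi_q}=\bra e\,q\,\ket\Psi \qquad\text{on } M\cup B .
\]
The outcome-$1$ effect at $v$ is the outcome-$0$ effect composed with $F_v$, and Paulis commute up to sign. So the Choi vector of $A_s(\alpha)$ is $\langle\alpha\ket{\varphi_q}$ with $q=\prod_vq_v^{s_v}$, and the Choi state of the pattern is
\begin{equation}\label{eq:choi}
\rho(\alpha)=\sum_{q\in Q}\langle\alpha\ket{\varphi_q}\bra{\varphi_q}\alpha\rangle .
\end{equation}

\begin{definition}
The \emph{purity} of the pattern is $\gamma(\alpha)=\tr\rho(\alpha)^2$. Its \emph{mean purity} $\bar\gamma$ is the average of $\gamma$ over independent, uniformly distributed angles.
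\end{definition}

By \eqref{eq:choi}, the pattern is deterministic at $\alpha$ if and only if $\gamma(\alpha)=1$.

\begin{lemma}\label{lem:average}
If the pattern fails to be deterministic at a fraction $p$ of the Clifford settings, then $\bar\gamma\le1-p/2$.
\end{lemma}
\begin{proof}
The angle $\alpha_v$ enters \eqref{eq:choi} only through the projector $(1+\Theta_v)/2$. Hence $\gamma$ is a trigonometric polynomial of degree at most two in each angle. The mean of such a polynomial over the circle equals its mean over the four multiples of $\pi/2$, so $\bar\gamma$ is the mean of $\gamma$ over the Clifford settings. At these settings $\rho(\alpha)$ is a stabiliser state by (S2), and its purity is either $1$ or at most $\frac12$.
\end{proof}

\section{Detectors and the core}
\label{sec:core}

A deterministic pattern need not correct every error. Some combinations of Pauli outcomes never occur, and some qubits are not entangled with the boundary once the Pauli measurements have been made. We now describe both effects.

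\subsection{The frame condition}

Let $\Lambda$ be the span of the $\Lambda_w$, so that $\Lambda^\perp=\Lambda+\PP_{M\cup B}$. Define
\[
\Delta=S\cap\Lambda,\qquad \Sb=\{g|_{M\cup B} : g\in S\cap\Lambda^\perp\}.
\]
The elements of $\Delta$ are called \emph{detectors}. By the usual rule for Pauli measurements, each non-zero $\ket{\varphi_q}$ is proportional to a pure stabiliser state with group $\Sb$. From the definitions and $S=S^\perp$ we have
\begin{equation}\label{eq:spaces}
\Sb\subseteq S+\Lambda,\qquad \Delta^\perp=S+\Lambda+\PP_{M\cup B}.
\end{equation}

Call $C\subseteq M\cup B$ a \emph{factor} if $\Sb$ is closed under restriction to $C$. Intersections and complements of factors are factors. By (S3), the factors are the sets across which a non-zero $\ket{\varphi_q}$ is a product.

\begin{definition}
The \emph{core} $C_0$ of a geometry is the smallest factor containing $B$. The planar qubits in $L=M\cap C_0$ are \emph{live}, and those in $J=M\setminus C_0$ are \emph{idle}. A pattern satisfies the \emph{frame condition} if
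\begin{equation}\label{eq:frame}
Q\cap\Delta^\perp\ \subseteq\ S+\Lambda+\PP_J .
\end{equation}
\end{definition}

\begin{lemma}\label{lem:frame}
The frame condition holds if and only if there is a unit vector $\ket{\psi_0}$ on $C_0$ such that, for all $q\in Q$,
\begin{equation}\label{eq:product}
\ket{\varphi_q}=\ket{\psi_0}\otimes\ket{\chi_q}
\end{equation}
for some vector $\ket{\chi_q}$ on $J$, possibly zero. In that case the pattern is uniformly deterministic.
\end{lemma}
\begin{proof}
Fix $q_0$ with $\ket{\varphi_{q_0}}\ne0$; one exists because $\tr\rho=1$. As $C_0$ is a factor, $\ket{\varphi_{q_0}}=\ket{\psi_0}\otimes\ket{\chi_{q_0}}$ for some unit vector $\ket{\psi_0}$.

Assume \eqref{eq:frame}, and let $\ket{\varphi_q}\neq0$. A detector $d$, written as a product of the $\Lambda_w$, fixes $\bra e$. Both $q\ket\Psi$ and $q_0\ket\Psi$ are eigenvectors of $d$ not annihilated by $\bra e$, so both have eigenvalue $1$. Hence $qq_0\in\Delta^\perp$. By \eqref{eq:frame}, $qq_0=g\ell j$ with $g\in S$, $\ell\in\Lambda$ and $j\in\PP_J$. Now $g$ is absorbed by $\ket\Psi$ and $\ell$ by $\bra e$, so $\ket{\varphi_q}=j\ket{\varphi_{q_0}}$ up to phase. This gives \eqref{eq:product}.

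Conversely assume \eqref{eq:product}, and let $q\in Q\cap\Delta^\perp$. By \eqref{eq:spaces}, $q=g\ell r$ with $g\in S$, $\ell\in\Lambda$ and $r\in\PP_{M\cup B}$. Then $\ket{\varphi_{qq_0}}=r\ket{\varphi_{q_0}}$ up to phase, so $r|_{C_0}$ fixes $\ket{\psi_0}$ up to phase. Therefore $r|_{C_0}\in\Sb\subseteq S+\Lambda$, and $q\in S+\Lambda+\PP_J$.

Finally, \eqref{eq:product} makes every branch a multiple of $\langle\alpha_L\ket{\psi_0}$, where $\bra{\alpha_L}$ is the part of $\bra\alpha$ on $L$.
\end{proof}

\begin{lemma}\label{lem:cubic}
The core can be found, and the frame condition decided, in time $O(|V|^3)$.
\end{lemma}
\begin{proof}
Compute the reduced echelon basis of $\Sb$, and link two qubits whenever some basis vector acts on both. A union of connected components of this relation is a factor. Conversely, if $C$ is a factor then $\Sb$ is the direct sum of its parts on $C$ and off $C$. By uniqueness, its reduced echelon basis is the union of theirs, so $C$ is a union of components. Thus $C_0$ is the union of the components meeting $B$. Computing $\Sb$ and checking \eqref{eq:frame} take a bounded number of Gaussian eliminations in dimension $O(|V|)$.
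\end{proof}

\begin{example}\label{ex:square}
Take a four-cycle in which qubits $2$ and $3$ are both adjacent to the input $1$ and the output $4$. Give $2$ and $3$ the label $X$, give $1$ the label $XY$, and consider
\[
Z_4^{s_1}\cM_1\,\cM_3\,X_4^{s_2}\cM_2\,\cE_G\,\cN_{\{2,3,4\}} .
\]
The only non-trivial detector is $X_2X_3$. The space $Q\cap\Delta^\perp$ is spanned by $Z_2Z_3X_4=g_{\{4\}}$ and $Z_1Z_4=g_{\{2\}}X_2$, so the pattern is uniformly deterministic. The geometry has no Pauli flow: any $g_D$ which anticommutes with one of $X_2,X_3$ anticommutes with both, so the later of these qubits has no correction set.
\end{example}

\subsection{Removing the Pauli measurements}

Let $Q_\Pi$ be the span of the $q_w$ with $w\in\Pi$, and put
\[
\sigma=\sum_{q\in Q_\Pi}\ket{\varphi_q}\bra{\varphi_q}.
\]
This is the state on $M\cup B$ obtained by performing only the Pauli measurements and their corrections. It is a stabiliser state by (S2), and $\sigma_R$ is maximally mixed since nothing has acted on $R$.

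\begin{lemma}\label{lem:remove}
For each $v\in M$ there is a Pauli $K'_v$, acting only on outputs and later planar qubits, with the following properties.
\begin{enumerate}
\item With $\bar q_v=F_vK'_v$, the family $(\ket{\varphi_q})_{q\in Q}$ coincides, up to phases, with the family of vectors $\prod_{v\in M}\bar q_v^{\,t_v}\ket{\varphi_q}$ indexed by $t\in\{0,1\}^M$ and $q\in Q_\Pi$.
\item $\rho(\alpha)$ is obtained from $\sigma$ by measuring the planar qubits in order, with corrections $K'_v$.
\end{enumerate}
\end{lemma}
\begin{proof}
Start from $q_v$ and visit the $w\in\Pi$ after $v$ in increasing order, multiplying by $q_w$ whenever the current operator anticommutes with $\Lambda_w$. This does not alter the operator on qubits before $w$. The result $q'_v$ therefore lies in $\Lambda^\perp$, and its restriction $\bar q_v$ to $M\cup B$ has the form $F_vK'_v$. Its restriction to $\Pi$ is absorbed by $\bra e$, so $\ket{\varphi_{q'_vq}}=\bar q_v\ket{\varphi_q}$ up to phase. The $q'_v$ and the $q_w$ together form a basis of $Q$, which proves the first claim. The second follows on substituting in \eqref{eq:choi}.
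\end{proof}

\section{Measurements at random Clifford angles}
\label{sec:random}

For the induction we need a wider class of computations, in which the initial state may be mixed and some qubits may be thrown away.

\begin{definition}
A \emph{process} consists of a stabiliser state $\sigma_0$ on a set $W$, distinct qubits $v_1,\dots,v_m\in W$, and Paulis $K_i$ on $W_i=W\setminus\{v_1,\dots,v_i\}$. Step $i$ measures $\Theta_i=\cos\alpha_i\,X+\sin\alpha_i\,Y$ on $v_i$, applies $K_i$ if the outcome is $1$, and forgets the outcome. We write $\sigma_i$ for the state on $W_i$ after $i$ steps.
\end{definition}

For a Pauli $P$ on $W_i$, summing over the projectors $(1\pm\Theta_i)/2$ gives
\begin{equation}\label{eq:pullback}
\tr(P\sigma_i)=
\begin{cases}
\tr(P\sigma_{i-1})&\text{if $P$ commutes with $K_i$,}\\
\tr\big((\Theta_i\otimes P)\sigma_{i-1}\big)&\text{otherwise.}
\end{cases}
\end{equation}

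For the rest of this section the angles are independent and uniformly random multiples of $\pi/2$. Then $\Theta_i=\pm\tau_i$, where the \emph{axis} $\tau_i$ is $X_{v_i}$ or $Y_{v_i}$ with equal probability. Each $\sigma_i$ is a stabiliser state, and by \eqref{eq:pullback} its group $T_i$ depends only on $\tau_1,\dots,\tau_i$.

\subsection{Persistent stabilisers}

\begin{definition}
A Pauli on $W_i$ is \emph{persistent at stage $i$} if it lies in $T_0$ and commutes with $K_1,\dots,K_i$.
\end{definition}

These Paulis form a subspace, which lies in $T_i$ for every choice of axes. All other Paulis are frequently absent from $T_i$.

\begin{lemma}\label{lem:half}
Let $P,P'$ be commuting Paulis on $W_i$, neither persistent at stage $i$. Then
\[
\Pr[P\in T_i]\le\tfrac12
\qquad\text{and}\qquad
\Pr[P\in T_i\text{ or }P'\in T_i]\le\tfrac34 .
\]
\end{lemma}
\begin{proof}
If $P$ commutes with all of $K_1,\dots,K_i$ then $P\notin T_0$, and by \eqref{eq:pullback} it is never in $T_i$. Otherwise let $j\le i$ be the largest index such that $K_j$ anticommutes with $P$. Then
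\[
P\in T_i\iff\tau_jP\in T_{j-1}.
\]
The operators $X_{v_j}P$ and $Y_{v_j}P$ anticommute, so at most one lies in $T_{j-1}$. Hence the event $P\in T_i$ is determined by $\tau_1,\dots,\tau_j$, and has probability at most $\frac12$ given any values of $\tau_1,\dots,\tau_{j-1}$. This proves the first bound.

For the second we may assume that both events have positive probability. Let $j$ and $j'$ be their indices, with $j'\le j$. If $j'<j$, then the event $P'\notin T_i$ is determined by $\tau_1,\dots,\tau_{j-1}$ and has probability at least $\frac12$. Conditioned on it, $P\notin T_i$ with probability at least $\frac12$, so both are absent with probability at least $\frac14$. If $j'=j$, then each of $X_{v_j}P$ and $X_{v_j}P'$ anticommutes with each of $Y_{v_j}P$ and $Y_{v_j}P'$. Given the earlier axes, the union of the two events then occurs for at most one value of $\tau_j$.
\end{proof}

\subsection{The last measurement}

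\begin{lemma}\label{lem:last}
Let $\omega$ be a stabiliser state on $\{v\}\cup B$ with group $T$, where $v\notin B$, and let $K\in\PP_B$. Let $\omega^\tau$ be the state on $B$ after one step which measures $v$ along the axis $\tau\in\{X,Y\}$, with either sign, and has correction $K$.
\begin{enumerate}
\item If $K\in T$ then $\omega^\tau=\omega_B$.
\item If $Z_vK\in T$ then $\omega^\tau$ is pure if and only if $\omega$ is pure.
\item If $\omega^X$ and $\omega^Y$ are both pure, then either $Z_vK\in T$, or else $\omega_B$ is pure and $K\in T$.
\end{enumerate}
\end{lemma}
\begin{proof}
The step has Kraus operators $\bra a_v$ and $\bra a_vZ_vK$, where $\bra a$ is the outcome-$0$ effect. If $K\in T$ then $K$ is absorbed by $\omega$, and what remains is the partial trace over $v$. If $Z_vK\in T$ then the two Kraus operators agree up to sign on the support of $\omega$. Since the step preserves the trace, it acts on that support as an isometry. This proves the first two claims.

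For the third, let $T'$ be the subspace of $T$ commuting with $Z_vK$, and let $T'_\tau$ consist of the elements of $T'$ which act on $v$ as $1$ or $\tau$. By \eqref{eq:pullback}, restriction to $B$ is a bijection from $T'_\tau$ to $T(\omega^\tau)$. So $T'_X$ and $T'_Y$ both have dimension $|B|$. If they differ, then $\dim T'\ge|B|+1$, and $T'$ is a maximal commuting subspace on $\{v\}\cup B$. It commutes with $Z_vK$ and therefore contains it. If they coincide, then they act trivially on $v$ and form a maximal commuting subspace of $\PP_B$, so $\omega_B$ is pure. This subspace commutes with $K$ and therefore contains it.
\end{proof}

The next definition isolates the situation which arises from equally many inputs and outputs, in a form that survives the induction.

\begin{definition}
A set $B\subseteq W_m$ is \emph{tight} if it has a subset $R$ such that every $K_i$ is trivial on $R$, the state $(\sigma_0)_R$ is maximally mixed, and the Paulis on $B\setminus R$ which are persistent at stage $m$ form a space of dimension at least $|B|-2|R|$.
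\end{definition}

\begin{proposition}\label{prop:peel}
Given a process and a set $B\subseteq W_m$, let $p$ be the probability that $(\sigma_m)_B$ is not pure. Suppose that $p<\frac18$, or that $p<\frac14$ and $B$ is tight. Then there is a set $C\subseteq W$ with $C\cap W_m=B$ such that $(\sigma_0)_C$ is pure and
\[
(Z_{v_i}K_i)|_C\in T_0\qquad\text{for } i=1,\dots,m .
\]
\end{proposition}
\begin{proof}
We use induction on $m$. If $m=0$ there is no randomness, so $(\sigma_0)_B$ is pure and we take $C=B$.

Let $m\geq1$, and put $v=v_m$, $K=K_m|_B$ and $\omega=(\sigma_{m-1})_{\{v\}\cup B}$. The part of $K_m$ outside $B$ does not affect the state on $B$, so $(\sigma_m)_B=\omega^{\tau_m}$ in the notation of Lemma~\ref{lem:last}. We claim that $K$ or $Z_vK$ is persistent at stage $m-1$.

Suppose not. Let $\mathcal E$ be the event that both $\omega^X$ and $\omega^Y$ are pure. It depends only on $\tau_1,\dots,\tau_{m-1}$, so
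\[
p\ge\tfrac12\,(1-\Pr[\mathcal E]).
\]
On $\mathcal E$, Lemma~\ref{lem:last}(3) puts one of the commuting Paulis $K$ and $Z_vK$ in $T_{m-1}$. By Lemma~\ref{lem:half}, $\Pr[\mathcal E]\le\frac34$, and hence $p\ge\frac18$.

If $B$ is tight, the second alternative of Lemma~\ref{lem:last}(3) cannot occur. Indeed, suppose that $\omega_B$ is pure and $K\in T(\omega_B)$. As $\omega_R$ is maximally mixed, (S3) shows that the elements of $T(\omega_B)$ trivial on $R$ form a space of dimension exactly $|B|-2|R|$. By tightness this space consists of persistent Paulis. But it contains $K$, contrary to our supposition. So $\mathcal E$ implies $Z_vK\in T_{m-1}$, giving $\Pr[\mathcal E]\le\frac12$ and $p\ge\frac14$. Under either hypothesis we have a contradiction, and the claim follows.

Suppose $K$ is persistent. By Lemma~\ref{lem:last}(1), $(\sigma_m)_B=(\sigma_{m-1})_B$ for all angles. Thus the first $m-1$ steps, with the same set $B$, have the same value of $p$; and $B$ remains tight if it was tight. Induction provides a set $C$ with $C\cap W_{m-1}=B$. The one further requirement holds, since $(Z_vK_m)|_C=K\in T_0$.

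Suppose instead that $Z_vK$ is persistent. By Lemma~\ref{lem:last}(2), the first $m-1$ steps, with the set $B\cup\{v\}$, have the same value of $p$. If $B$ was tight then so is $B\cup\{v\}$, because $Z_vK$ is a persistent Pauli which is trivial on $R$ and independent of those on $B\setminus R$. Induction provides $C$ with $C\cap W_{m-1}=B\cup\{v\}$, and $(Z_vK_m)|_C=Z_vK\in T_0$.
\end{proof}

\section{Determinism and flow}
\label{sec:flow}

We return to patterns, with $B=R\cup O$. Throughout this section let
\[
\delta=\tfrac14\quad\text{if } |I|=|O|,\qquad\qquad \delta=\tfrac18\quad\text{otherwise.}
\]

\subsection{The gap theorem}

\begin{theorem}\label{thm:main}
For any pattern $\pat$ the following are equivalent:
\begin{enumerate}
\item $\pat$ is uniformly deterministic;
\item the mean purity of $\pat$ is greater than $1-\delta/2$;
\item $\pat$ is deterministic at more than a fraction $1-\delta$ of the Clifford settings;
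\item $\pat$ satisfies the frame condition $Q\cap\Delta^\perp\subseteq S+\Lambda+\PP_J$.
\end{enumerate}
Whether they hold can be decided in time $O(|V|^3)$.
\end{theorem}
\begin{proof}
The implication $1\Rightarrow2$ is immediate, $2\Rightarrow3$ is Lemma~\ref{lem:average}, and $4\Rightarrow1$ is part of Lemma~\ref{lem:frame}. The running time is Lemma~\ref{lem:cubic}.

Assume 3. In standard coordinates, Lemma~\ref{lem:remove} presents $\rho(\alpha)$ as the final state of a process with initial state $\sigma$ and corrections $K'_v$. If $|I|=|O|$ then $B$ is tight, since $|B|-2|R|=0$. So Proposition~\ref{prop:peel} gives a set $C\supseteq B$ such that $\sigma_C=\ket\psi\bra\psi$ is pure and each $\bar q_v|_C$ fixes $\ket\psi$ up to sign.

Since $\sigma$ is the sum of the positive operators $\ket{\varphi_q}\bra{\varphi_q}$ for $q\in Q_\Pi$, each of these vectors has $\ket\psi$ as its tensor factor on $C$. By Lemma~\ref{lem:remove}(1) the same holds for all $q\in Q$. One of the vectors is non-zero, so $C$ is a factor, and hence $C\supseteq C_0$. As $C_0$ is also a factor, $\ket\psi=\ket{\psi_0}\otimes\ket{\psi_1}$ with $\ket{\psi_0}$ on $C_0$. This establishes \eqref{eq:product}, and Lemma~\ref{lem:frame} gives 4.
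\end{proof}

The following examples show that none of the thresholds can be lowered. Both use $XY$ measurements and the graph state of the path $1-2-3-4$. Its group consists of the $g_D$, among which are
\[
X_1Z_2,\quad Z_1X_2X_4,\quad Y_1Y_2X_4,\quad Y_1X_2X_3Y_4,\quad Z_1Y_2X_3Y_4 .
\]
A Pauli belongs to the group only if it equals $g_D$ for $D$ the set of positions of its $X$ and $Y$ letters.

\begin{example}\label{ex:sharp1}
Let $I=\emptyset$ and $O=\{2\}$, and consider
\[
Z_2^{s_4}\cM_4\;X_4^{s_3}\cM_3\;(X_2X_4)^{s_1}\cM_1\;\cE_{12}\cE_{23}\cE_{34}\,\cN_{\{1,2,3,4\}} .
\]
Using \eqref{eq:pullback} to pull the output observables back to the graph state gives
\begin{align*}
\tr(Z_2\rho)&=\langle\Theta_1Z_2\rangle=\cos\alpha_1,\\
\tr(X_2\rho)&=\cos\alpha_4\langle X_2X_4\rangle+\sin\alpha_4\langle\Theta_1X_2\Theta_3Y_4\rangle
 =\pm\sin\alpha_1\cos\alpha_3\sin\alpha_4,\\
\tr(Y_2\rho)&=\cos\alpha_4\langle\Theta_1Y_2X_4\rangle+\sin\alpha_4\langle Y_2\Theta_3Y_4\rangle
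 =\pm\sin\alpha_1\cos\alpha_4 .
\end{align*}
Therefore
\[
\gamma=1-\tfrac12\sin^2\alpha_1\sin^2\alpha_3\sin^2\alpha_4 .
\]
The mean purity is exactly $15/16$, and the pattern is deterministic at exactly $7/8$ of the Clifford settings. The geometry has no gflow: the last measured qubit would need $D(v)=\{2\}$, but $\Odd(\{2\})$ contains two measured qubits.
\end{example}

\begin{example}\label{ex:sharp2}
Let $I=O=\{2\}$ on the path $2-3-4$, which is the geometry used in \cite{Duncan} to illustrate the absence of flow. Consider
\[
Z_2^{s_4}\cM_4\;X_4^{s_3}\cM_3\;\cE_{23}\cE_{34}\,\cN_{\{3,4\}} .
\]
Call the reference qubit $1$ and apply a Hadamard to it; then $\ket\Psi$ is the graph state above. By \eqref{eq:pullback}, the only Paulis with non-zero expectation in $\rho$ are the identity and $X_1Z_2$, with value $1$; then $Z_1X_2$ and $Y_1Y_2$, with value $\pm\cos\alpha_4$; and $Y_1X_2$ and $Z_1Y_2$, with value $\pm\cos\alpha_3\sin\alpha_4$. The purity is a quarter of the sum of their squares:
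\[
\gamma=1-\tfrac12\sin^2\alpha_3\sin^2\alpha_4 .
\]
Its mean is $7/8$, and the pattern is deterministic at exactly $3/4$ of the Clifford settings. There is no gflow, since $O\setminus I$ is empty.
\end{example}

Adding isolated unmeasured qubits does not change the purity, so the thresholds are optimal for all $|I|\le|O|$ with $|O|\ge1$.

The hypothesis of uniformity can also be weakened in other directions.

\begin{corollary}\label{cor:generic}
The conditions of Theorem~\ref{thm:main} hold if $\pat$ is deterministic either
\begin{enumerate}
\item at a single setting for which the numbers $e^{i\alpha_v}$ are algebraically independent over $\mathbb{Q}$; or
\item on a product set of settings with three distinct values for each angle.
\end{enumerate}
\end{corollary}
\begin{proof}
The function $1-\gamma$ is a Laurent polynomial in the $e^{i\alpha_v}$ with coefficients in $\mathbb{Q}(i)$, so in the first case it is zero. In any one angle it is a non-negative trigonometric polynomial of degree at most two. Its zeros are at least double, so if it has three it vanishes identically. In the second case apply this to one angle at a time.
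\end{proof}

\begin{remark}\label{rem:limits}
Some variation or genericity of the angles is needed for an efficient criterion, unless $\mathrm{P}=\mathrm{NP}$. Given a Boolean circuit $f$, a Clifford+$T$ circuit can compute $f$ reversibly on a uniform superposition. Compile it to a deterministic pattern \cite{DKP}, measure all of its outputs in the $Z$ basis, and let the value of $f$ control a $Z$ correction on a fresh output $\ket+$. At these fixed angles the pattern is deterministic exactly when $f$ is constant, so the fixed-angle problem is coNP-hard.

The gap also relies on corrections being controlled by parities of outcomes, as they are in the measurement calculus. With arbitrary classical control one could spoil just one of $2^k$ equally likely branches.
\end{remark}

\subsection{Core flow}

We now ask which geometries admit a deterministic pattern.

\begin{definition}
A geometry has \emph{core flow} if
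\begin{itemize}
\item[(F0)] $\Sb\cap\PP_R=0$,
\end{itemize}
and there are a total order $\prec$ on the live qubits and sets $D(v)\subseteq V\setminus I$, for $v\in L$, such that
\begin{itemize}
\item[(F1)] $g_{D(v)}$ commutes with $\Lambda_w$ for all $w\in\Pi$;
\item[(F2)] $g_{D(v)}$ acts on $v$ as $F_v$;
\item[(F3)] $g_{D(v)}$ acts trivially on every live $u\prec v$.
\end{itemize}
\end{definition}

Condition (F0) says that the Pauli measurements reveal nothing about the input. It is all that is needed to correct them.

\begin{lemma}\label{lem:F0}
If (F0) holds, every $f\in\PP_\Pi\cap\Delta^\perp$ can be written $f=g_D\,\ell\,r$ with $D\subseteq V\setminus I$, $\ell\in\Lambda$ and $r\in\PP_{M\cup O}$.
\end{lemma}
\begin{proof}
By \eqref{eq:spaces}, $f=g\ell r$ with $g\in S$, $\ell\in\Lambda$ and $r\in\PP_{M\cup B}$. By (F0) and (S3), some element of $\Sb\subseteq S+\Lambda$ agrees with $r$ on $R$. Multiplying both $r$ and $g\ell$ by it makes $r$ trivial on $R$. Then $g$ is trivial on $R$ too.
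\end{proof}

\begin{theorem}\label{thm:coreflow}
A geometry supports a uniformly deterministic pattern if and only if it has core flow, and this can be decided in polynomial time. If it has no core flow, then every pattern on it has mean purity at most $1-\delta/2$.
\end{theorem}
\begin{proof}
Take a uniformly deterministic pattern. By Theorem~\ref{thm:main} and Lemma~\ref{lem:frame} it satisfies \eqref{eq:product}. Then $\sigma_{C_0}=\ket{\psi_0}\bra{\psi_0}$, and since $\sigma_R$ is maximally mixed, (F0) holds. For $v\in L$, Lemma~\ref{lem:remove}(1) shows that $\bar q_v|_{C_0}$ fixes $\ket{\psi_0}$ up to phase, so it belongs to $\Sb$. It is thus the restriction of an element of $S\cap\Lambda^\perp$ which is trivial on $R$, and this element is some $g_{D(v)}$. Conditions (F1)--(F3) hold for the order of measurement.

Conversely, suppose we have a core flow. Measure $\Pi$ first, then $J$, and then $L$ in the order $\prec$. For $v\in J$ put $K_v=1$. For $v\in L$ let $K_v$ be the restriction of $g_{D(v)}$ to the outputs and the later live qubits. In both cases
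\[
q_v\in S+\Lambda+\PP_J\subseteq\Delta^\perp .
\]
Let $\mathcal F$ be the span of the $F_w$ with $w\in\Pi$. Applying Lemma~\ref{lem:F0} to a basis of $\mathcal F\cap\Delta^\perp$ and extending linearly gives a map $\kappa:\mathcal F\to\PP_{M\cup O}$ with $f\kappa(f)\in S+\Lambda$ for all $f\in\mathcal F\cap\Delta^\perp$. Put $K_w=\kappa(F_w)$. An element of $Q$ is now $f\kappa(f)$, for some $f\in\mathcal F$, times a product of the $q_v$ with $v\in M$. If it lies in $\Delta^\perp$ then so does $f$, and so the element lies in $S+\Lambda+\PP_J$. This is the frame condition.

To find a core flow, check (F0) and start with $U=L$. Look for $v\in U$ and $D(v)$ satisfying (F1) and (F2), with $g_{D(v)}$ trivial on $U\setminus\{v\}$; for each $v$ this is a linear system. Place $v$ last in $U$, remove it, and repeat. If a core flow exists, its last element in $U$ always qualifies, so the search cannot get stuck. The final assertion follows from Theorem~\ref{thm:main}.
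\end{proof}

The fidelity of $\rho(\alpha)$ with any pure state is at most $\sqrt{\gamma(\alpha)}$. By concavity, a pattern on a geometry without core flow therefore has mean entanglement fidelity at most $\sqrt{1-\delta/2}$ with any family of isometries indexed by the angles.

Without Pauli measurements the theorem takes a particularly simple form. Call a connected component of $G$ \emph{closed} if it contains no input or output.

\begin{corollary}\label{cor:gflow}
Let $\Pi=\emptyset$. Then $J$ is the union of the closed components, and a pattern is uniformly deterministic if and only if for each measured $v$ we have
\begin{equation}\label{eq:gflow}
q_v|_{V\setminus J}=g_{D(v)}\qquad\text{for some } D(v)\subseteq V\setminus(I\cup J).
\end{equation}
In particular, if there are no closed components, any pattern with mean purity above $1-\delta/2$ performs exactly the corrections of a gflow, and is robustly deterministic.
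\end{corollary}
\begin{proof}
Here $\Lambda=\Delta=0$ and $\Sb=S$. The factors of a graph state are the unions of its components: if $u\notin C$ has a neighbour in $C$, then $g_{\{u\}}|_C$ is a non-trivial product of $Z$s, which is not in the group. This identifies $J$. The frame condition reads $Q\subseteq S+\PP_J$, which is \eqref{eq:gflow}. If $J=\emptyset$ then $g_{D(v)}=F_vK_v$ acts as $F_v$ on $v$ and trivially on all earlier qubits, so $D$ is a gflow.
\end{proof}

We can also remove the stepwise hypothesis from the characterisations of geometries in \cite{BKMP,MPS}. This extends the result of \cite{MMPST} to all labels and to any numbers of inputs and outputs.

\begin{corollary}\label{cor:strong}
A geometry supports a pattern which is strongly deterministic at every setting if and only if it has Pauli flow.
\end{corollary}
\begin{proof}
Sufficiency was recalled in Section~\ref{sec:mc}. Conversely, such a pattern satisfies \eqref{eq:product}, and its geometry has core flow.

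No branch vanishes, so every $\ket{\varphi_q}$ is non-zero. As in the proof of Lemma~\ref{lem:frame}, this gives $Q\subseteq\Delta^\perp$. But a non-trivial detector anticommutes with $q_w$, where $w$ is the last qubit in its support. Hence $\Delta=0$. Lemma~\ref{lem:F0}, applied to $F_w$, now gives for each $w\in\Pi$ an operator $g_{D(w)}$ which anticommutes with $\Lambda_w$ and commutes with all the other $\Lambda_{w'}$.

Let $\ket\chi$ be the vector on $J$ in \eqref{eq:product} for $q=1$. The norm of this branch is $\|\langle\alpha_L\ket{\psi_0}\|\,|\langle\alpha_J\ket\chi|$, and is a non-zero constant. Fixing $\alpha_L$ shows that $|\langle\alpha_J\ket\chi|$ is constant. In standard coordinates, $\langle\alpha_J\ket\chi$ is a constant multiple of $h(z)=\sum_x\chi_x\prod_jz_j^{x_j}$, where $z_j=e^{-i\alpha_j}$. So $h(z)\bar h(z^{-1})$ is a non-zero constant. Thus $h$ is a unit in the ring of Laurent polynomials, that is, a monomial. It follows that $\ket\chi$ is an eigenvector of every $F_j$, and so $F_j\in\Sb$ for $j\in J$. Lift it to an element $g_{D(j)}$ of $S\cap\Lambda^\perp$.

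These sets, together with those of the core flow, form a Pauli flow for the order which places $\Pi$ first, then $L$, and then $J$.
\end{proof}

By Example~\ref{ex:square}, core flow is strictly more general than Pauli flow, so the word ``strongly'' cannot be omitted here.

\subsection{Rewriting and circuits}

Finally we obtain a converse to the rewriting strategy of \cite{DP,Duncan}. As in those papers, suppose all labels are $XY$. After spider fusion, the \zx-diagram of a pattern has a phase-free green spider for each qubit $u$, a Hadamard edge for each edge of $G$, and an input leg at each input. Each spider has one further \emph{outer} leg, ending in an output or in the green effect of phase $-\alpha_u$. For each measured $v$, the outer leg of $u$ carries $q_v|_{\{u\}}$ in the form of $\pi$-vertices conditional on $s_v$: red for $X$, green for $Z$, and both for $Y$.

By \emph{Pauli pushing} we mean the following moves on conditional $\pi$-vertices. Each holds, up to sign, for all values of the outcomes.
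\begin{itemize}
\item[(R1)] Replace a red vertex on one leg of a phase-free green spider by copies on all its other legs.
\item[(R2)] Move a vertex through a Hadamard, changing its colour.
\item[(R3)] Move a green vertex from one leg of a green spider to another.
\item[(R4)] Exchange two adjacent vertices, or cancel them if they have the same colour and condition.
\end{itemize}

\begin{theorem}\label{thm:rewrite}
An $XY$-plane pattern is uniformly deterministic if and only if Pauli pushing can remove all the conditional vertices from the components of its diagram which meet the boundary. If it cannot, the mean purity is at most $1-\delta/2$.
\end{theorem}
\begin{proof}
The remaining components are scalars. So if the removal is possible, every branch is a multiple of the map given by one unconditional diagram.

Conversely, a uniformly deterministic pattern satisfies \eqref{eq:gflow}. Fix a measured qubit $v$. In the components meeting the boundary, the red vertices conditional on $s_v$ lie on the outer legs of $D(v)$, and the green ones on those of $\Odd(D(v))$. Since $D(v)$ contains no input, moves (R1)--(R4) turn the red vertex at $u\in D(v)$ into a green vertex on the outer leg of each neighbour of $u$. Every outer leg then carries an even number of green vertices conditional on $s_v$, and these cancel. Repeat this for each $v$. The last assertion is Theorem~\ref{thm:main}.
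\end{proof}

For arbitrary labels we can still read off a circuit. The argument is that used for Pauli flow by Simmons \cite{Simmons}, and for \zx-flow in \cite{KW}; we include it to show that our weaker hypothesis suffices.

\begin{proposition}\label{prop:circuit}
Let $\pat$ have mean purity above $1-\delta/2$, and let $u_1<\dots<u_l$ be its live qubits. There are a Clifford isometry $U$ and signed Hermitian Paulis $P_1,\dots,P_l$ on the outputs such that, at every setting, $\pat$ implements exactly
\[
e^{i\alpha_{u_l}P_l/2}\cdots e^{i\alpha_{u_1}P_1/2}\,U .
\]
\end{proposition}
\begin{proof}
Use standard coordinates, in which the effect at $u$ is $\bra+e^{i\alpha_uZ/2}$ up to phase. Every branch is a multiple of $\langle\alpha_L\ket{\psi_0}$. As in the proof of Theorem~\ref{thm:coreflow}, for each $j$ the state $\ket{\psi_0}$ has a stabiliser which is $Z$ on $u_j$ and is trivial on $R$ and on $u_1,\dots,u_{j-1}$. Multiply it by those for $u_{j+1},u_{j+2},\dots$ in turn, as needed, so that it acts on each later live qubit as $1$ or $X$. This gives
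\[
Z_{u_j}\ket{\psi_0}=X_{H_j}P_j\ket{\psi_0},\qquad H_j\subseteq\{u_{j+1},\dots,u_l\},
\]
with $P_j$ on $O$. Once the effects on $u_{j+1},\dots,u_l$ are all $\bra+$, they absorb $X_{H_j}$, and the rotation at $u_j$ can be replaced by $e^{i\alpha_{u_j}P_j/2}$ on the outputs. Doing this for $j=l,\dots,1$ leaves the stated product applied to $\langle+_L\ket{\psi_0}$. The latter is a stabiliser vector, and is proportional to the Choi vector of the isometry implemented at $\alpha=0$. That isometry is therefore Clifford, and we take it as $U$.
\end{proof}

\section{Conclusions}

Flow was designed to correct each measurement exactly and as soon as it is made. We have seen that it is forced by a much weaker demand, namely that the final result be fairly pure on average over the angles. The only further freedom comes from outcomes which never occur and from qubits which are decoupled from the computation, and both can be found by linear algebra. In consequence, when the graphical strategy of \cite{Duncan} fails to remove the conditional vertices, the pattern really is non-deterministic, on at least one eighth of its Clifford settings.

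Our argument uses the independence of the angles, and the fact that a plane of the Bloch sphere contains exactly two Pauli axes. It leaves open what happens when several measurements share one parameter, and what the optimal gap is for qudits.

\end{document}
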